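\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\setlist[enumerate]{leftmargin=2em,topsep=3pt,itemsep=3pt,parsep=1pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\SEXP}{\#\mathrm{EXP}}
\newcommand{\SE}{\#\mathrm{E}}
\newcommand{\Square}{\mathsf{Square}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\inner}{\mathsf{inner}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\Tstar}{\mathcal{T}^{\star}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{\texorpdfstring{$\SEXP$}{\#EXP}-Completeness of Counting Square Tilings\\ Follows from One Congruence}
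\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a fixed family of polyominoes tiles a given square is easy to decide, but the number of tilings can be hard to compute. Chen and Xie recently proved that, for a suitable family and a side length written in binary, this number is $\SEXP$-complete under polynomial-time metric reductions and lies in $\SE$. Their proof makes the intended tilings dominate the count, and must therefore classify and bound all the others. We give a short, self-contained proof in which the other tilings are never counted. Their total is divisible by a large power of two, so the number of accepting computations appears as a block of low-order binary digits of the tiling count. The pieces are simply connected, and each differs from a square in at most four cells.
\end{abstract}

\section{Introduction}\label{sec:introduction}

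A hardness proof for a tiling problem usually writes its instance into the pieces or into the outline of the region. When the pieces are fixed and the region is a square, only the side length is left to carry the instance. There is also a less visible obstacle. A piece that fits against the straight border of the square fits equally well against another straight side, so a false border can run through the interior and create tilings that have nothing to do with the instance.

The classical results concern either special pieces or variable regions. Kasteleyn \cite{Kasteleyn61} gave a formula for the domino tilings of a rectangle. For general regions, counting is $\#\mathrm{P}$-complete already with a few small pieces \cite{MooreRobson01}, and for simply connected regions it is $\#\mathrm{P}$-complete with a fixed set of rectangles \cite{PakYang13}. When boundary conditions may be prescribed, Gottesman and Irani \cite{GottesmanIrani13} showed that the side length alone makes tileability $\mathrm{NEXP}$-complete for fixed matching rules.

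Let $g_T(n)$ denote the number of ways to tile the $n\times n$ square by translates of polyominoes from a finite family $T$. Pak \cite[Conjecture~1.7]{Pak18} conjectured that $g_T$ is $\SEXP$-complete for some $T$. He also pointed out that a parsimonious reduction will not work: by a theorem of Lam, Miller and Pak \cite[Theorem~1.9]{Pak18}, the condition $g_T(n)>0$ can be tested in time $O(\log n)$. Chen and Xie \cite[Theorem~1.1]{ChenXie26} proved the conjecture for metric reductions. We give a simpler proof of their theorem, with the small addition that the pieces have no holes.

\begin{thm}[Main theorem]\label{thm:main}
For some finite family $\Tstar$ of nonempty, connected and simply connected polyominoes, the function $g_{\Tstar}(n)$ of a binary input $n$ lies in $\SE$ and is $\SEXP$-complete under polynomial-time metric reductions.
\end{thm}

The proof in \cite{ChenXie26} reads the answer from the \emph{leading} digits of the count. Each unit of false border, or \emph{seam}, lowers the multiplicity of a tiling, and the sum over all unintended tilings must then be shown to be small. This calls for a classification of tilings by rectangular dissections, a bound on the number of dissections, and a bound on the number of Wang tilings of each block. A separate amplification step, with its own error estimate, imposes the boundary data of the computation.

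We reverse the weighting and read \emph{low-order} digits. Every straight side doubles the multiplicity of a tiling. On a grid of $n\times n$ pieces, an intended tiling has exactly $4n$ straight sides and any other tiling has at least $6n$. Modulo $2^{6n}$ the other tilings therefore vanish, however many there are. No classification or counting estimate is needed. The straight sides also tell the pieces where to impose the boundary data, so the separate amplification step is not needed either.

The remaining ingredients are known, and we prove the versions that we use. Weighting by seams, the bound of $n$ seams, the use of a ripple counter, and the alignment of pieces by induction all occur in \cite{ChenXie26}, which also credits Mennen and Pak with an earlier counting result for Wang tiles. The simulation of a machine by Wang tiles is classical \cite{Robinson71,Boas97}, and a binary counter turns the side length into an input in \cite{GottesmanIrani13}. Golomb \cite{Golomb70} replaced colours by indentations. Yang \cite{Yang14} represented a white border by straight sides, and our nine position labels correspond to his filler tiles. Extracting a count from the digits of one large weighted sum is a standard device in counting complexity; see Valiant \cite{Valiant79}.

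\section{Preliminaries}\label{sec:preliminaries}

This section fixes the definitions, proves the upper bound, and outlines the reduction. The complexity conventions agree with those of \cite{ChenXie26}.

A \emph{polyomino} is a finite nonempty edge-connected set of cells of $\Z^2$. Put $\Square_n=\{0,\ldots,n-1\}^2$, with the first coordinate increasing eastward and the second northward. Thus $g_T(n)$ counts the partitions of $\Square_n$ into translates of members of $T$. As a function on strings, $g_T$ is zero on any string that is not the binary representation of an integer $n\ge0$.

A function $f\colon\bits^*\to\N$ is in $\SEXP$ if it counts the accepting paths of a nondeterministic machine with running time $2^{\operatorname{poly}(|x|)}$, and in $\SE$ if the time is $2^{O(|x|)}$. A \emph{polynomial-time metric reduction} \cite{Krentel88} from $f$ to $g$ consists of polynomial-time maps $r$ and $h$ with $f(x)=h(x,g(r(x)))$ for all $x$. Integers are passed in binary.

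\begin{prop}[Membership]\label{prop:membership}
For every finite family $T$ of polyominoes, $g_T\in\SE$.
\end{prop}

\begin{proof}
Reject malformed inputs. For each cell of $\Square_n$, guess either nothing or a member of $T$, to be placed with its lexicographically least cell there. Accept if the placed pieces partition the square. Every tiling comes from exactly one guess, and the time is polynomial in $n$, hence $2^{O(\ell)}$ on inputs of length $\ell$.
\end{proof}

A \emph{one-tape machine} $M$ is a nondeterministic Turing machine with tape cells $0,1,2,\ldots$, alphabet $\Gamma\supseteq\bits$, initial state $q_0$, and an accepting state $q_{\mathrm{acc}}$ with no outgoing transitions. Each transition moves the head one cell left or right, and left moves are unavailable at cell $0$. To run $M$ \emph{on $n$}, put the $i$-th binary digit of $n$ in cell $i$ for every $i\geq0$, least significant digit first, and start the head at cell $0$. Let $\Acc_M(n)$ be the number of accepting paths of $M$ on $n$ that have fewer than $n$ steps.

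A \emph{Wang system} $W$ is a finite set of tiles, each with a west, south, east and north colour, listed in that order. Different tiles may have identical colours. A \emph{$W$-tiling} of $\Square_n$ puts a tile on each cell so that neighbouring tiles agree on their common edge. We use two kinds of boundary condition.
\begin{enumerate}
\item A \emph{tableau system} specifies nine subsets $W_{ab}\subseteq W$, where $a,b\in\{\first,\inner,\last\}$. For $n\ge2$, let $\kappa(0)=\first$, $\kappa(n-1)=\last$, and $\kappa(i)=\inner$ otherwise. A \emph{tableau of order $n$} is a $W$-tiling of $\Square_n$ whose tile at each cell $(i,j)$ lies in $W_{\kappa(i)\kappa(j)}$.
\item When one colour is designated \emph{white}, $B_W(n)$ is the number of \emph{white-bordered} $W$-tilings of $\Square_n$, meaning those whose $4n$ outer edges are white. Interior edges may be white as well.
\end{enumerate}

\subsection{Proof strategy}\label{subsec:strategy}

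Tableaux are convenient for computation, while white borders are what polyominoes can enforce. Section~\ref{sec:tableau} expresses $\Acc_M(n)$ as a number of tableaux, Section~\ref{sec:congruence} passes from tableaux to white borders, and Section~\ref{sec:geometry} passes from white borders to polyominoes. For every one-tape machine $M$, these steps produce a family $T$ and a constant $P$ with
\begin{equation}\label{eq:main}
 g_T(Pn)\equiv 2^{4n}\Acc_M(n)\pmod{2^{6n}}\qquad(n\ge2).
\end{equation}
The congruence determines $\Acc_M(n)$ whenever this number is below $2^{2n}$. Section~\ref{sec:machine} supplies one machine for which such values are $\SEXP$-hard.

\section{Writing a Computation into the Side Length}\label{sec:machine}

The low digits of $n$ will hold a program and its input. One further digit, placed high enough, makes $n$ exceed the running time.

\begin{thm}[Universal counting machine]\label{thm:machine}
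There is a one-tape machine $U$ with the following property. For each $f\in\SEXP$ one can compute from $x$, in polynomial time, an integer $n\ge2$ such that
\[
 \Acc_U(n)=f(x)\le 2^n.
\]
\end{thm}

\begin{proof}
For a binary word $v=v_1\cdots v_m$, let $\code{v}=1v_1\,1v_2\cdots1v_m\,0$. The machine $U$ parses the beginning of its tape as $\code{e}\code{x}\code{1^k}$. It works with letters other than $0$ and $1$, and treats all later digits as blanks. It marks off $2^k$ cells and guesses a word $w\in\bits^{2^k}$, making one binary choice per cell. It then simulates the deterministic machine with code $e$ on $(x,w)$, and accepts if that machine accepts. Here we use the textbook deterministic universal machine, whose slowdown on one tape is polynomial for each fixed $e$ \cite[Chapter~1]{AroraBarak09}. The guess is the only nondeterminism in $U$, so its accepting paths correspond bijectively to the accepted words $w$.

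Now let $f$ count the accepting paths of a machine with running time $2^{p(|x|)}$. All polynomials are taken with nonnegative integer coefficients. Name the transitions of this machine by nonzero binary words of one length $c$, and put $k=p(|x|)+c$. Record a path by concatenating the names of its transitions and padding with zeros to length $2^k$. A deterministic machine can check in polynomial time whether $w$ records an accepting path on $x$. Let $e$ be its code. It accepts exactly $f(x)$ words $w$ of length $2^k$, and in particular $f(x)\le 2^{2^k}$.

On any tape beginning with $\beta=\code{e}\code{x}\code{1^k}$, the machine $U$ therefore has $f(x)$ accepting paths, and all its paths have length polynomial in $|x|+2^k$. Choose a polynomial $d$ such that these lengths are below $2^{d(|x|)}$ and $|\beta|\le d(|x|)$. Writing $\beta=\beta_0\beta_1\cdots$, set
\[
 n=2^{d(|x|)}+\sum_{i<|\beta|}\beta_i2^i .
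\]
The digits of $n$ begin with $\beta$ and every path has fewer than $n$ steps, so $\Acc_U(n)=f(x)$. Finally, $k<|\beta|\le d(|x|)$ gives $n\geq2$ and $f(x)\le2^{2^k}\le2^n$.
\end{proof}

\section{Representing Accepting Paths by Tableaux}\label{sec:tableau}

The tableau has two layers. A binary counter runs downward and delivers the digits of $n$ to the bottom edge. The machine starts there and runs upward, one step per row.

\begin{thm}[Tableaux count accepting paths]\label{thm:tableau}
For every one-tape machine $M$, there is a tableau system with exactly $\Acc_M(n)$ tableaux of order $n$ for all $n\ge2$.
\end{thm}

\begin{proof}
The \emph{counter tiles} are the four quadruples of bits $(c,s,c',t)$ with $t+c=s+2c'$. The \emph{machine tiles} are listed below. Here $\sigma$ ranges over letters, $q$ ranges over states, $*$ is an idle colour, and there is one move tile for each transition of $M$.
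\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lcccc@{}}
\toprule
Tile & West & South & East & North\\
\midrule
copy & $*$ & $\sigma$ & $*$ & $\sigma$\\
move $(q,\sigma)\mapsto(q',\tau,\text{right})$ & $*$ & $(q,\sigma)$ & $(q',\rightarrow)$ & $\tau$\\
move $(q,\sigma)\mapsto(q',\tau,\text{left})$ & $(q',\leftarrow)$ & $(q,\sigma)$ & $*$ & $\tau$\\
arrival from the west & $(q,\rightarrow)$ & $\sigma$ & $*$ & $(q,\sigma)$\\
arrival from the east & $*$ & $\sigma$ & $(q,\leftarrow)$ & $(q,\sigma)$\\
accept & $*$ & $(q_{\mathrm{acc}},\sigma)$ & $*$ & $\sigma$\\
\bottomrule
\end{tabular}
\end{center}
A tile of $W$ is a counter tile paired with a machine tile, and its colours are the corresponding pairs. The nine subsets are defined by the following conditions, of which a corner cell obeys two.
\begin{enumerate}
\item In the west column, the counter has west colour $1$ and the machine has west colour $*$.
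\item In the east column, the machine has east colour $*$.
\item In the top row, the counter has north colour $0$ and the machine has a north colour in $\Gamma$.
\item In the bottom row, if the counter has south colour $s$, then the machine has south colour $(q_0,s)$ at the west end and $s$ elsewhere.
\end{enumerate}

There is one counter tile for each pair of west and north colours, so the counter layer has exactly one filling. Each row adds $1$ modulo $2^n$ to the number on its north edge, whose least significant digit is at the west. Since $n<2^n$, the bottom edge shows the digits of $n$. The bottom edge of the machine layer thus shows cells $0,\ldots,n-1$ of the initial configuration of $M$ on $n$. We call a colour $(q,\sigma)$ a \emph{head}.

Consider a row of the machine layer. Both ends are idle, and every edge that carries an arrow has a move tile behind the arrow and an arrival tile in front of it. Hence move tiles and arrival tiles occur in adjacent pairs. If the south word has no head, the row consists of copy tiles. If it has a single head, in state $q_{\mathrm{acc}}$, the only possible row erases the head and copies the letters. If it has a single head in another state, the row consists of one move tile, its arrival tile, and copy tiles. These last rows correspond bijectively to the available transitions that keep the head in cells $0,\ldots,n-1$, and the north word is the resulting configuration.

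The top edge has no head. A tableau therefore consists of the steps of an accepting path, one erasing row, and possibly some copying rows, so the path has fewer than $n$ steps. Conversely, an accepting path with fewer than $n$ steps never passes cell $n-1$, and gives exactly one tableau.
\end{proof}

\section{Removing False Borders by Divisibility}\label{sec:congruence}

We now let each tile declare its own position and show white on the sides that it claims are on the border. The declarations may be false. However, false declarations create at least $2n$ extra white sides, and a factor of two per white side removes their contribution modulo $2^{6n}$.

\begin{thm}[Border congruence]\label{thm:congruence}
Suppose that a tableau system has $Z(n)$ tableaux of order $n$. Then there is a Wang system $W$, with no tile white on all four sides, such that
\[
 B_W(n)\equiv2^{4n}Z(n)\pmod{2^{6n}}\qquad(n\ge2).
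\]
\end{thm}

\begin{proof}
First form a system $W'$ with one tile $(u,a,b)$ for each pair of labels $a,b$ and each tile $u$ that the tableau system permits at position $(a,b)$. If $u$ has colours $(u_W,u_S,u_E,u_N)$, the new tile is coloured as follows.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
 & West & South & East & North\\
\midrule
white if & $a=\first$ & $b=\first$ & $a=\last$ & $b=\last$\\
colour otherwise & $(u_W,b)$ & $(u_S,a)$ & $(u_E,b)$ & $(u_N,a)$\\
\bottomrule
\end{tabular}
\end{center}
No tile has two opposite white sides. In a white-bordered $W'$-tiling of $\Square_n$, call a white interior edge a \emph{seam}. The tiling has no seams exactly when the labels at every cell $(i,j)$ are $a=\kappa(i)$ and $b=\kappa(j)$. Erasing the labels is therefore a bijection from seamless tilings to tableaux.

We claim that a tiling with fewer than $n$ seams has none. Say that a seam \emph{cuts} the row or column containing the two cells that it separates. With fewer than $n$ seams, some row and some column are uncut. In any uncut row, all tiles have the same label $b$, because the edges between them carry it. The $n$ edges between this row and an adjacent row are thus all white or all non-white, and the uncut column shows that they are non-white. These edges carry the labels $a$, which determine the white west and east sides. Hence the adjacent row is uncut too. Repeating the argument reaches every row, and shows that there is no seam within a row or between rows. This proves the claim.

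Obtain $W$ from $W'$ by replacing each tile having $m$ white sides with $2^m$ identically coloured copies. A white-bordered $W'$-tiling with $I$ seams has $4n+2I$ white tile sides in all, so it gives rise to $2^{4n+2I}$ white-bordered $W$-tilings. The seamless tilings contribute $2^{4n}Z(n)$ to $B_W(n)$. Every other tiling has $I\ge n$ and contributes a multiple of $2^{6n}$.
\end{proof}

\section{From Wang Tiles to Polyominoes}\label{sec:geometry}

Each Wang tile becomes a large square. White sides stay straight, and every other side receives one dent or one bump. Its position names the two tiles meeting at that side, as in the usual two-block recoding of symbolic dynamics. Identically coloured tiles then have different shapes, and the count is preserved exactly.

\begin{thm}[Exact geometric realization]\label{thm:geometry}
Let $W$ be a Wang system with no tile white on all four sides, and put $P=|W|^2+4$. There is a finite family $T$ of simply connected polyominoes such that
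\[
 g_T(Pn)=B_W(n)\qquad(n\ge1).
\]
\end{thm}

\begin{proof}
Give the ordered pairs $(u,v)$ of tiles distinct numbers $[u,v]\in\{2,\ldots,P-3\}$. To make a piece, choose a tile $u$ and, for each non-white side of $u$, a \emph{partner} tile $v$ that matches $u$ across that side. Start from $\{0,\ldots,P-1\}^2$ and change one cell on each non-white side:
\[
\begin{array}{ll@{\qquad\quad}ll}
 \text{west:}&\text{remove }(0,[v,u]), & \text{east:}&\text{add }(P,[u,v]),\\[2pt]
 \text{south:}&\text{remove }([v,u],0), & \text{north:}&\text{add }([u,v],P).
\end{array}
\]
Removed cells are \emph{dents} and added cells are \emph{bumps}; see Figure~\ref{fig:pieces}. Let $T$ consist of all these pieces. Each contains its \emph{anchor} $(0,0)$ and its \emph{core} $\{1,\ldots,P-1\}^2$. The changes are single cells away from the corners, so each piece is connected and simply connected.

The anchor is the lexicographically least cell, so the shape of a piece determines the positions of its dents and bumps. There is at least one of these, and together they determine $u$ and all the partners. Different choices therefore give different shapes, even up to translation.

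\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.26]
 \fill[black!25] (6,8) rectangle (8,9);
 \fill[black!25] (8,6) rectangle (9,8);
 \fill[black] (8,8) rectangle (9,9);
 \draw[black!15,very thin] (0,0) grid (16,16);
 \draw[thick] (0,0) rectangle (16,16);
 \draw[thick] (8,0)--(8,4)--(9,4)--(9,5)--(8,5)--(8,11)--(9,11)--(9,12)--(8,12)--(8,16);
 \draw[thick] (0,8)--(2,8)--(2,9)--(3,9)--(3,8)--(13,8)--(13,9)--(14,9)--(14,8)--(16,8);
\end{tikzpicture}
\caption{Four pieces, drawn with a small value of $P$. The grey predecessors of the black cell belong to pieces already placed, so the black cell must be the anchor of its piece.}
\label{fig:pieces}
\end{figure}

Call $z-(1,0)$, $z-(2,0)$, $z-(0,1)$ and $z-(0,2)$ the \emph{predecessors} of a cell $z$. Every cell of a piece other than the anchor has a predecessor in the same piece. Indeed, a bump or a core cell other than $(1,1)$ has one in the core, and $(1,1)$ has $(0,1)$. A cell $(i,0)$ with $i\ge1$ has $(i-1,0)$ unless that cell is a dent, in which case it has $(i-2,0)$. The cells $(0,j)$ are symmetric.

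Take any tiling of $\Square_{Pn}$. We show by induction on $i+j$ that each cell $z=(iP,jP)$ with $0\le i,j<n$ is the anchor of the piece $X$ covering it. If $i=0$, the two western predecessors of $z$ lie outside the square. If $i>0$, they belong to the piece anchored at $z-(P,0)$, and that piece does not cover $z$; this is because every piece contains $(P-2,0)$ and $(P-1,0)$ but not $(P,0)$. In either case they are not in $X$. The same holds for the two southern predecessors, so $z$ is the anchor of $X$.

The cores of these $n^2$ pieces cover all cells of the square that have neither coordinate divisible by $P$. Every $2\times2$ block contains such a cell, and every piece contains a $2\times2$ block. Hence the tiling has no further pieces.

It remains to decide when $n^2$ pieces anchored at these points form a tiling. A cell with neither or both coordinates divisible by $P$ can be covered only by a core or an anchor. It is covered once if it lies in the square, and otherwise not at all. Every other cell lies in a segment $\{iP\}\times\{jP+1,\ldots,jP+P-1\}$ or in a horizontal segment of the same kind. At most two pieces meet this vertical segment. A piece anchored at $(iP,jP)$ covers all of it except its west dent, and a piece anchored at $((i-1)P,jP)$ covers only its east bump. Horizontal segments behave in the same way. So the pieces tile the square exactly when every dent is filled by a bump and every bump fills a dent.

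On the outer border, this condition says that all sides are white. At an interior edge, let $u$ be the western or southern tile and $v$ the other one, with partners $v'$ and $u'$ respectively when their sides are non-white. The condition says that either both sides are white, or both are non-white and $[u,v']=[u',v]$. The last equation means that $u$ and $v$ are each other's partners, and in particular that they match. The tilings of $\Square_{Pn}$ are thus obtained, each exactly once, by taking a white-bordered $W$-tiling of $\Square_n$ and choosing the actual neighbours as partners.
\end{proof}

\section{Completing the Reduction}\label{sec:completion}

The preceding constructions are now applied to the universal machine. The postprocessing only copies a block of digits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorems~\ref{thm:tableau}, \ref{thm:congruence} and~\ref{thm:geometry} in turn, starting from the machine $U$ of Theorem~\ref{thm:machine}. This gives a fixed family $\Tstar$ of simply connected polyominoes and a constant $P$ that satisfy \eqref{eq:main} with $M=U$. By Proposition~\ref{prop:membership}, $g_{\Tstar}\in\SE\subseteq\SEXP$.

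Let $f\in\SEXP$. Given $x$, compute $n$ as in Theorem~\ref{thm:machine}, and define
\[
 r(x)=Pn,\qquad h(x,y)=\bigl\lfloor y/2^{4n}\bigr\rfloor\bmod 2^{2n}.
\]
We have $g_{\Tstar}(Pn)\equiv2^{4n}f(x)\pmod{2^{6n}}$ and $0\le f(x)\le2^n<2^{2n}$. Therefore
\[
 h\bigl(x,g_{\Tstar}(r(x))\bigr)=f(x).
\]
The map $r$ runs in polynomial time. To compute $h$, scan the binary digits of $y$ and keep those in positions $4n,\ldots,6n-1$, returning $0$ if there are none. Each position is compared with the binary numbers $4n$ and $6n$, so the time is polynomial in $|x|$ and the length of $y$. Hence $(r,h)$ is a polynomial-time metric reduction from $f$ to $g_{\Tstar}$.
\end{proof}

\section{Conclusion and Discussion}

The theorem of Chen and Xie follows from two bijections and one congruence. The only fact used about a false border is that it has at least $n$ edges. In particular, the proof needs no counterpart of the boundary amplifier, the perimeter bound for Wang rectangles, the enumeration of dissections, or the table of exceptional inputs in \cite{ChenXie26}. Theorems~\ref{thm:congruence} and~\ref{thm:geometry} apply to every tableau system, with no assumption on how many tilings it has.

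The family $\Tstar$ contains a universal machine and is very large. The argument does not address how few pieces suffice, or whether a natural family of small polyominoes has the same property.

\section*{AI Methodology}
The proof and the text were produced by Claude, an AI model developed by Anthropic. The proof has not been checked in a proof assistant.

\end{document}
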